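\documentclass[aps,prl,twocolumn,floatfix,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\sn}{\mathrm{sn}}

\begin{document}

\title{Weights of Real-Time Instantons in the Double Well}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tunneling enters the real-time path integral through complex classical solutions, whose coefficients are hard to determine. We derive these coefficients, with error bounds, for solutions that cross the barrier of a quartic double well once, both at complex time and with no Wick rotation. A solution with $k-1$ extra oscillations has weight $k$ in the symmetric well, and weight $\sin(k\pi\epsilon/h)/\sin(\pi\epsilon/h)$ at small tilt $\epsilon$, where $h$ is the effective Planck constant. It follows that the thimble expansion over saddles which are regular on the straight time contour fails at leading order on open sets of complex times.
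\end{abstract}

\maketitle

{\it Introduction}---A semiclassical expansion of a path integral needs a list of saddle points and a coefficient for each of them. For real-time tunneling in the quartic double well the list is known. Cherman and \"Unsal \cite{CU} showed that the instanton can be continued to a time axis at any angle $\alpha>0$ from the real one, with its action and fluctuation determinant unchanged. Their solution lives on an infinite interval, becomes singular at $\alpha=0$, and is included in the path integral on physical grounds. Tanizaki and Koike \cite{TK} classified the solutions at finite time. They identified the coefficients, which in Picard-Lefschetz theory \cite{Witten} are intersection numbers, as the main obstacle to a real-time theory of tunneling.

Most later information on the coefficients is numerical. Thimble simulations show that complex saddles contribute \cite{NSY}. Intersection numbers $0$ and $\pm1$ have been found on lattices of up to $25$ sites, for paths that start and end at the barrier top \cite{ST} and for periodic paths in a tilted well \cite{HST}. Tunneling boundary conditions were left open in Ref.~\cite{ST}. Borel-Pad\'e methods give evidence for the Rosen-Morse barrier \cite{Feldbrugge}, and the Euclidean partition function of the double well has been treated analytically \cite{DS}.

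An older approach sums over real trajectories on staircase contours in complex time \cite{McLaughlin,CN}. The closest work to ours is that of Le Deunff and Mouchet \cite{LM}, who count the ways of sharing oscillations between the wells in a trace formula. That counting underlies our weights. In Ref.~\cite{LM}, however, the contributing orbits are chosen by a prescription, and the others are assumed to be subdominant.

We work with the exact kernel between the two minima at finite time, and prove an asymptotic formula for it in terms of complex saddles with explicit weights. The formula assumes nothing about which saddles contribute. A second formula isolates individual saddles at $\alpha=0$. In the symmetric well the weights grow linearly with time, and in the tilted well they are not integers. We use this to show that the usual form of the thimble expansion is false for these polynomial potentials. The related idea that a path can keep contributing after it crosses a singularity is due to Feldbrugge, Jow and Pen \cite{FJP}, who studied potentials with complex singularities.

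{\it Finite-time instantons}---We begin with the classical solutions. Put $h=g^2\hbar$, where $g$ is the coupling of Ref.~\cite{CU}, and
\begin{align}
H=-\frac{h^2}{2}\partial_x^2+V,\qquad V=\frac12(x^2-1)^2+\epsilon x .
\end{align}
The minima $x_L<x_R$ of $V$ are $\mp1$ at $\epsilon=0$. We study
\begin{align}
K(z)=\langle x_R|e^{-zH/h}|x_L\rangle,\qquad z=\beta+it .
\end{align}
A straight contour of length $\ell$ at angle $\alpha$ has $\beta=\ell\sin\alpha$ and $t=\ell\cos\alpha$. Let $u$ be the complex time, running from $0$ to $z$, and let a dot denote $\partial_u$. A saddle of energy $E$ obeys $\dot x^2=2(V-E)$, so it is generically an elliptic function of $u$. Its action is
\begin{align}
S=\int_0^z\!du\,\big(\tfrac12\dot x^2+V\big)=Ez+\int\dot x\,dx ,
\label{eq:S}
\end{align}
and $\partial_zS=E$ along any family with fixed endpoints.

For real $E$ define the barrier action
\begin{align}
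W(E)=\int_{x_L}^{x_R}\!dx\,\sqrt{2\max(V-E,0)} .
\end{align}
If $E$ lies above both minima and below the barrier top, there are four turning points $x_1<x_2<x_3<x_4$. With $p=\sqrt{2(E-V)}$, set
\begin{align}
J_L^{\rm out}&=\int_{x_1}^{x_L}\!p\,dx, & J_L^{\rm in}&=\int_{x_L}^{x_2}\!p\,dx,\nonumber\\
J_R^{\rm in}&=\int_{x_3}^{x_R}\!p\,dx, & J_R^{\rm out}&=\int_{x_R}^{x_4}\!p\,dx,
\end{align}
and $J_{L,R}=J^{\rm in}_{L,R}+J^{\rm out}_{L,R}$. These functions and $W$ continue analytically to nearby complex $E$, and primes denote $\partial_E$. At large $x$ we have $\sqrt{2(V-E)}=x^2-1+\epsilon/x+\dots$. Shrinking a large circle onto the two cuts gives the known relation \cite{HMS}
\begin{align}
J_L-J_R=\pi\epsilon .
\label{eq:residue}
\end{align}
Both wells therefore have the same period $T=2J_L'=2J_R'$. The Euclidean time needed to cross the barrier is $T_b=-W'$.

At $\epsilon=0$ the substitution $x^2=1\mp\sqrt{2E}\sin\varphi$ gives
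\begin{align}
(J^{\rm in,out})'=\frac12\int_0^{\pi/2}\!\frac{d\varphi}{(1\mp\sqrt{2E}\sin\varphi)^{1/2}} .
\end{align}
Expanding in $\sqrt{2E}$, we find that for $0<E<1/2$
\begin{align}
T'>0,\qquad 0<4(J^{\rm out})'<T .
\label{eq:monotone}
\end{align}
Also $T_b=2\mathbf K(x_3/x_4)/x_4$, with $\mathbf K$ the complete elliptic integral and $x_{3,4}^2=1\mp\sqrt{2E}$. Hence $T_b'<0$, and $T_b$ falls from $\infty$ to $\pi/\sqrt2$. On a compact range of energies these inequalities persist for small $\epsilon$.

Now let the particle move in real time from $x_L$ to $x_2$, cross to $x_3$ in Euclidean time, and continue in real time to $x_R$. We label such a motion by $\sigma=(k,\mu,\nu)$. Here $\mu=1$ if the particle first moves away from the barrier, and $\nu=1$ if it finally arrives moving toward the barrier. Otherwise $\mu$ and $\nu$ are zero. The particle also makes $k-1\ge0$ full oscillations. Define
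\begin{align}
I_\sigma&=J_L^{\rm in}+J_R^{\rm in}+2\mu J_L^{\rm out}+2\nu J_R^{\rm out}\nonumber\\
&\quad+(k-1)(J_L+J_R),\nonumber\\
\tau_\sigma&=I_\sigma',\qquad Z_\sigma=T_b+i\tau_\sigma .
\end{align}
The total complex time is $Z_\sigma(E)$. By analytic continuation, a root $E_\sigma$ of $Z_\sigma(E)=z$ near the real axis gives a saddle. It is a critical point of $zE+W-iI_\sigma$, and we call the critical value $S_\sigma$.

By \eqref{eq:monotone}, a label with $\mu=\nu$ does not share its value of $\tau_\sigma$ with any other label, even if $k$ is allowed to run over all integers. We call such labels \emph{isolated}. The gaps are uniform in $k$, because increasing $k$ by one adds $T$ to $\tau_\sigma$.

There are $k$ staircase contours for a given $\sigma$, since any number $j=0,\dots,k-1$ of the oscillations can take place in the left well. They all carry the \emph{same} elliptic function, because the initial data agree. By \eqref{eq:S} and \eqref{eq:residue}, their actions are
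\begin{align}
S_{\sigma,j}=S_\sigma-i\pi\epsilon\,(2j-k+1).
\label{eq:Sj}
\end{align}
The differences are residues at the poles of $x(u)$ (see also \cite{HST,tilted}). With $p_{L,R}=p(x_{L,R})$ and $m_\sigma=2k-2+\mu+\nu$, put
\begin{align}
D_\sigma=\frac{(-i)^{m_\sigma}}{\sqrt{2\pi h\,p_Lp_R}\,\sqrt{-Z_\sigma'}}\bigg|_{E_\sigma},
\label{eq:D}
\end{align}
using principal square roots. This is the one-loop (Van Vleck) factor. Indeed $-\partial_{x_L}\partial_{x_R}S=1/[\dot x(0)\dot x(z)Z_\sigma']$, and $\dot x(0)\dot x(z)=-(-1)^{\mu+\nu}p_Lp_R$.

{\it Real-time instantons}---The classical analysis leaves two questions:\\
{\bf (A)} Should a solution be counted once, as a path integral on a fixed time contour suggests, or once for each staircase?\\
{\bf (B)} There are infinitely many other complex solutions. Can any of them dominate?

To state the answers, let
\begin{align}
[k]=\sum_{j=0}^{k-1}e^{i\theta(2j-k+1)}=\frac{\sin k\theta}{\sin\theta},\qquad \theta=\frac{\pi\epsilon}{h},
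\end{align}
so that $[k]=k$ at $\epsilon=0$. Also let $F(E)=\beta E+W(E)$ for $E\ge\min V$. If $\epsilon=0$ and $\beta>\pi/\sqrt2$, then $F$ has a unique global minimum $F_*$. It lies at the energy $E_*\in(0,1/2)$ with $T_b(E_*)=\beta$, and $F''(E_*)>0$. This is the energy of the periodic instanton \cite{KRT} with half-period $\beta$. By continuity, the minimum stays unique and non-degenerate for small $\epsilon$.

We prove three statements. The error terms in $h$ refer to $h\to0$ at fixed $z$. They are locally uniform in $\epsilon$, so $\epsilon/h$ may be held fixed.

{\bf (I)} \emph{Fix $\beta>\pi/\sqrt2$. There are $\epsilon_0,t_0>0$ such that, for $|\epsilon|\le\epsilon_0$ and all $t\ge t_0$,}
\begin{align}
K(z)=\sum_\sigma\,[k]\,D_\sigma\,e^{-S_\sigma/h}+O\big(h^{1/2}e^{-S_{\min}/h}\big).
\label{eq:main}
\end{align}
\emph{The sum is over the labels with $|\tau_\sigma(E_*)-t|\le T(E_*)$, and $S_{\min}$ is the least $\re S_\sigma$ among them. For these labels $E_\sigma=E_*+O(1/t)$, $\re S_\sigma=F_*+O(1/t^2)$, and $k=t/T(E_*)+O(1)$.}

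{\bf (II)} \emph{Take $\beta$ and $\epsilon$ as in {\rm(I)}, and let $\sigma$ be any isolated label, with any $k\ge1$. For $z$ in a complex neighborhood of $Z_\sigma(E_*)$, Eq.~\eqref{eq:main} holds with the single term $\sigma$.}

In strictly real time $K$ is a distribution, and trajectories that pass over the barrier are not suppressed. The tunneling saddles can still be resolved one at a time by averaging over \emph{real} times.

{\bf (III)} \emph{Fix $\beta\ge0$, with $\beta=0$ allowed, and a compact interval $\mathcal I\subset(0,1/2)$. There are $\epsilon_0,t_0>0$ such that the following holds for $|\epsilon|\le\epsilon_0$ and $t\ge t_0$. Let $\sigma$ be an isolated label with $\tau_\sigma(s_0)=t$ for some $s_0\in\mathcal I$. Then $Z_\sigma(E)=z$ has a root}
\begin{align}
E_\sigma=s_0+i\,\frac{T_b(s_0)-\beta}{\tau_\sigma'(s_0)}+O(t^{-2}).
\label{eq:root}
\end{align}
\emph{With $\lambda=t^{3/4}+i\tau_\sigma'(s_0)$ and}
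\begin{align}
w(t')=\frac{1}{\sqrt{2\pi h\lambda}}\exp\Big(\!-\frac{t'^2}{2\lambda h}+\frac{iE_\sigma t'}{h}\Big),
\end{align}
\emph{we have}
\begin{align}
&\int_{-\infty}^{\infty}\!dt'\,w(t')\,K(z+it')\nonumber\\
&\qquad=\big([k]+O(h)\big)\frac{\sqrt{-Z_\sigma'}}{\sqrt{\lambda-Z_\sigma'}}\,D_\sigma\,e^{-S_\sigma/h}.
\label{eq:real}
\end{align}

The ratio of square roots is due to the averaging alone. It is the Gaussian factor obtained by integrating $D_\sigma e^{-S_\sigma/h}$ against $w$, since the exponent is stationary at $t'=0$ and $\partial_z^2S_\sigma=1/Z_\sigma'$. The weight at $\alpha=0$ is thus again $[k]$. The number of saddles covered by (III) grows in proportion to $t$. At $\epsilon=0$, the mirror labels $(k,0,1)$ and $(k,1,0)$ have identical exponents, and the proofs of (II) and (III) apply to the pair with the right-hand side doubled.

{\it The resolvent}---All three statements concern a matrix element $\langle x_R|e^{-f(H)/h}|x_L\rangle$. In (I) and (II) $f(E)=zE$, and in (III) the $t'$ integral gives $f(E)=zE+\frac{\lambda}{2}(E-E_\sigma)^2$. Let $R(x,y)$ be the kernel of $(H-E)^{-1}$, and let $G(E)=R(x_R,x_L)$. Then
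\begin{align}
\langle x_R|e^{-f(H)/h}|x_L\rangle=\frac{1}{2\pi i}\int_\Gamma dE\,e^{-f(E)/h}G(E),
\label{eq:contour}
\end{align}
where $\Gamma$ runs clockwise around the half-strip $\re E\ge\min V-h$, $|\im E|\le h$. We write $s=\re E$ from now on. We need one global and one local estimate of $G$.

The global estimate is of Agmon type \cite{Agmon}. For every $\eta>0$, on $\Gamma$,
\begin{align}
|G(E)|\le C_\eta(1+|E|)\,e^{-[W(s)-\eta]/h}.
\label{eq:Agmon}
\end{align}
To prove it, let $\psi_n$ be the normalized real eigenfunctions. Comparison with the free Hamiltonian gives
\begin{align}
\sum_n\frac{\psi_n(x)^2}{E_n-\min V+1}\le\frac{1}{\sqrt2\,h}.
\nonumber
\end{align}
Since $\Gamma$ is at distance at least $h$ from the spectrum, the Cauchy-Schwarz inequality gives $|R(x,y)|\le Ch^{-2}(1+|E|)$. This also justifies \eqref{eq:contour}, and it proves \eqref{eq:Agmon} where $W(s)\le\eta/2$.

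For the other values of $s$, put $\phi_1(y)=R(x_R,y)$ and $\phi_2(y)=R(y,x_L)$. Between the minima both solve the Schr\"odinger equation, and
\begin{align}
G=\tfrac12h^2\,(\phi_2\,\partial_y\phi_1-\phi_1\,\partial_y\phi_2).
\label{eq:Wronskian}
\end{align}
Let $[y_-,y_+]$ be the part of $[x_L,x_R]$ where $V-s\ge\delta>0$, and put $\kappa_s=\sqrt{2(V-s)}$. There $h^2\partial_y^2|\phi_i|\ge\kappa_s^2|\phi_i|$. For small $h$ the two functions $\exp[-(1-\delta)|\int_{y_\pm}^y\kappa_s|/h]$ obey the opposite inequality. By the maximum principle, $|\phi_i|$ is at most $Ch^{-2}$ times their sum. Take $\delta$ small. Within distance $h$ of the point that bisects $\int\kappa_s$, we then have $\phi_i=O(e^{-[W/2-\eta/3]/h})$. The Schr\"odinger equation gives the same bound for $h\partial_y\phi_i$, and \eqref{eq:Wronskian} gives \eqref{eq:Agmon}.

The local estimate holds in a small $h$-independent disc around a real energy $E_0$ with four real turning points. We use the Liouville-Green theorem \cite{Olver} in the following form. Let $q=\sqrt{2(V-E)}$ and $\xi=\int q\,dx$, and fix a base point, which may be $\pm\infty$. There is a solution of the Schr\"odinger equation, holomorphic in $E$, with
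\begin{align}
\psi&=q^{-1/2}e^{\xi/h}[1+O(h)],\nonumber\\
h\partial_x\psi&=q^{1/2}e^{\xi/h}[1+O(h)]
\label{eq:LG}
\end{align}
along every fixed path from the base point that avoids turning points and on which $\re\xi$ increases. The errors are locally uniform in the parameters.

First let $E=E_0$, and fix $y\in(x_2,x_3)$ and $x_5>x_4$. Take $\xi=\int_{x_4}^xq$, with $q(x_5)>0$, and continue through the upper half-plane. As $x$ goes from $x_5$ to $y$, $\xi$ runs left along the positive axis to $0$, down to $-iJ_R$, and right to $-iJ_R+W_R$. Here $W_R=\int_y^{x_3}\kappa$, and $\kappa$ is the branch of $q$ that is positive under the barrier. A thin strip above $[y,x_5]$ maps onto a collar lying above the first leg, left of the second, and below the third.

Put the base point at $\xi=-2r-iJ_R/2$, with $r>0$ small. Join it by straight segments to $\xi(x_R)$ directly, to $\xi(x_5)$ via $-r+ir$, and to $\xi(y)$ via $-r-i(J_R+r)$. On all three paths $\re\xi$ increases at a positive rate. This remains true on the same $x$-paths for $E$ in a small disc. We obtain one solution $\psi_+$ obeying \eqref{eq:LG} at $x_5$, $x_R$ and $y$. Let $\psi_-(x,E)=\overline{\psi_+(\bar x,\bar E)}$. Up to factors $1+O(h)$,
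\begin{align}
\psi_\pm(x_R)&=e^{\mp i\pi/4}\,p_R^{-1/2}\,e^{\mp iJ_R^{\rm out}/h},\nonumber\\
\psi_\pm(y)&=\mp i\,\kappa^{-1/2}\,e^{(W_R\mp iJ_R)/h},
\end{align}
and $h\partial_x\psi_\pm(y)=-\kappa\psi_\pm(y)$. In particular $\psi_+$ and $\psi_-$ are independent.

At $x_5$ the two solutions have the same growing asymptotics, while the solution that decays at $+\infty$ has logarithmic derivative $-q/h+O(1)$. Taking Wronskians there shows that the decaying solution is proportional to $\psi_R=\psi_+-\rho\,\psi_-$, with $\rho=1+O(h)$. Reflection gives the solution $\psi_L$ that decays at $-\infty$. We now insert these in
\begin{align}
G=\frac{2}{h^2}\,\frac{\psi_L(x_L)\,\psi_R(x_R)}{(\psi_R\,\partial_x\psi_L-\psi_L\,\partial_x\psi_R)(y)}
\nonumber
\end{align}
and use \eqref{eq:residue}. With $Y_{L,R}=-ie^{2iJ^{\rm out}_{L,R}/h}$ and $U=-e^{i(J_L+J_R)/h}$, the result is
\begin{align}
G=\frac{i\,e^{-(W-iJ_L^{\rm in}-iJ_R^{\rm in})/h}}{h\sqrt{p_Lp_R}}\,
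\frac{(1+Y_L)(1+Y_R)}{1-2U\cos\theta+U^2}.
\label{eq:G}
\end{align}
This equation is \emph{exact} once each coefficient in the second fraction is corrected by an $O(h)$ term that is holomorphic in $E$. No exponential has been dropped. This matters because the powers of $U$ that are small on one contour become dominant on another.

The four $J$'s have positive derivatives on the real axis. For $\im E\ge h$ in the disc we therefore have $|Y_{L,R}|\le1$ and $|U|\le e^{-c}$, with $c>0$. The denominator is then bounded away from zero. Since $(1-2U\cos\theta+U^2)^{-1}=\sum_{k\ge1}[k]\,U^{k-1}$, for any fixed $N$
\begin{align}
G&=\frac{i}{h\sqrt{p_Lp_R}}\sum_{\sigma:\,k\le N}(-i)^{m_\sigma}\big([k]+O(h)\big)e^{-(W-iI_\sigma)/h}\nonumber\\
&\quad+O\big(h^{-1}\big|e^{-(W-iI_{(N+1,0,0)})/h}\big|\big).
\label{eq:expansion}
\end{align}
Each term of the sum is holomorphic in the whole disc, and the remainder is holomorphic for $\im E\ge h$. For $\im E\le-h$ the highest powers control \eqref{eq:G}, and $G=O(h^{-1}|e^{-W/h}|)$.

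{\it Steepest descent}---Choose a window $s_-\le s\le s_+$ inside the disc. By \eqref{eq:Agmon}, the part of $\Gamma$ outside the window contributes $O(e^{-(F_{\rm out}-\eta)/h})$, where $F_{\rm out}$ is the infimum of $\re f+W$ over real energies $s\ge\min V$ outside the window. Inside the window, \eqref{eq:contour} splits into finitely many \emph{pieces} with exponents
\begin{align}
\Phi=f+W-iI .
\end{align}
The pieces with $I=I_\sigma$, $k\le N$, can be deformed in either direction. The remainder, with $I=I_{(N+1,0,0)}$, can be deformed upward. The lower edge of $\Gamma$, with $I=0$, can be deformed downward.

To \emph{shift} a piece means to move it to a horizontal line $\im E=v$, joined vertically to its endpoints. The endpoints lie within $h$ of $s_\pm$, which only changes the bounds by a constant factor. If the contour for $\sigma$ passes through $E_\sigma$, and $\re\Phi$ has its unique minimum there, the saddle-point method gives
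\begin{align}
\frac{(-i)^{m_\sigma}\big([k]+O(h)\big)}{\sqrt{2\pi h\,p_Lp_R}\,\sqrt{\Phi''(E_\sigma)}}\,e^{-S_\sigma/h}.
\label{eq:saddle}
\end{align}
Here $\Phi''=-Z_\sigma'$ in (I) and (II), and $\Phi''=\lambda-Z_\sigma'$ in (III). These are the claimed terms. It remains to find such contours and to make all other pieces exponentially smaller. For $f=zE$ we use the Taylor expansion
\begin{align}
\re\Phi(s+iv)=F(s)+v\,[I'(s)-t]+O(v^2+N|v|^3).
\label{eq:shift}
\end{align}

We start with (II), at $z=Z_\sigma(E_*)$, and take $N=k+1$. Since $\sigma$ is isolated, every other piece has $|I'(s)-t|\ge c>0$ on a small window around $E_*$. Shift it by a small $v$ with the sign of $I'-t$. This is an allowed direction for the remainder and for the lower edge. By \eqref{eq:shift}, $\re\Phi>F_*$ on the whole new contour. We also have $F_{\rm out}>F_*$. For $\sigma$ itself, $\re\Phi=F$ on the real axis and $\Phi'(E_*)=0$, so \eqref{eq:saddle} applies. For nearby $z$ we shift this last contour so that it passes through $E_\sigma$. Then $\re\Phi$ is still convex along the horizontal part, and all strict inequalities persist. This proves (II).

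For (I), let $T$, $T'$ and $F''$ denote values at $E_*$. In this proof and the next, error terms in $t$ refer to large $t$, which is then fixed before $h\to0$. Put
\begin{align}
\gamma=T'/T,\quad \Delta_\sigma=\tau_\sigma(E_*)-t,\quad E=E_*+\zeta/t,
\nonumber
\end{align}
and $N=\lceil t/T\rceil+3$. Since $\tau_\sigma'=\gamma\tau_\sigma+O(1)$ at $E_*$, for bounded $\zeta$ and $k\le N+1$
\begin{align}
\tau_\sigma(E)-t=\Delta_\sigma+\gamma\zeta+O\big((1+|\Delta_\sigma|)/t\big).
\label{eq:tau}
\end{align}
The numbers $\pm\Delta_\sigma$ take at most eight values modulo $T$. We can therefore choose $M$ with $T\le\gamma M\le2T$ and $\big||\Delta_\sigma|-\gamma M\big|\ge T/16$ for all $\sigma$. For the window $|\re\zeta|\le M$,
\begin{align}
F_{\rm out}=F_*+\frac{F''M^2}{2t^2}+O(t^{-3}).
\label{eq:Fout}
\end{align}
For $v=O(1/t)$, the error in \eqref{eq:shift} is $O(|v|/t)$.

Consider a piece with $|\Delta_\sigma|>\gamma M$, the remainder, or the lower edge. By \eqref{eq:tau}, $I'-t$ has a fixed sign on the window and modulus at least $T/32$. Shift to $|v|=1/t$ with that sign. On the vertical legs $\re\Phi\ge F(s_\pm)\ge F_{\rm out}$. On the horizontal leg $\re\Phi\ge F_*+T/(64t)>F_{\rm out}$.

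If instead $|\Delta_\sigma|<\gamma M$, then $\tau_\sigma-t$ has a real zero $s_\sigma$ in the window, at $\zeta=-\Delta_\sigma/\gamma+O(1/t)$. We have $\Phi'(s_\sigma)=F'(s_\sigma)=O(1/t)$, and $\Phi''=-i\gamma t+O(1)$ for bounded $\zeta$. So there is a saddle $E_\sigma=s_\sigma+O(t^{-2})$, with $S_\sigma=\Phi(s_\sigma)+O(t^{-3})$. Hence
\begin{align}
\re S_\sigma=F_*+\frac{F''\Delta_\sigma^2}{2\gamma^2t^2}+O(t^{-3}).
\label{eq:ReS}
\end{align}
Use the line through $E_\sigma$ with direction $e^{i\pi/4}$, joined vertically to the endpoints. Along the line, the second derivative of $\re\Phi$ is $\gamma t+O(1)>0$, so the line gives \eqref{eq:saddle}. On both vertical legs $v$ has the sign of $\tau_\sigma(s_\pm)-t$, so again $\re\Phi\ge F_{\rm out}$.

Some label has $|\Delta_\sigma|\le T/2$. By \eqref{eq:Fout} and \eqref{eq:ReS}, its $\re S_\sigma$ is below $F_{\rm out}$, and below that of every saddle in the window with $|\Delta_\sigma|>T$. Choosing $\eta$ small enough proves (I).

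For (III), note that $\tau_\sigma'(s_0)$ is positive and of order $t$, and that $\tau_\sigma''=O(t)$. Newton's method started at $s_0$ then gives \eqref{eq:root}, and $\re S_\sigma=\beta s_0+W(s_0)+O(1/t)$. Take $N=k+1$ and the window $|s-s_0|\le t^{-1/2}$. Write $E-E_\sigma=a+ib$, and let $\Phi_\sigma$ be the exponent of the piece $\sigma$. The imaginary part of $\lambda$ was chosen to cancel that of $Z_\sigma'$, so $\Phi_\sigma''=t^{3/4}+O(t^{1/2})$ for $|E-s_0|\le2t^{-1/2}$. In this region
\begin{align}
\re\Phi_\sigma\ge\re S_\sigma+t^{3/4}\big(\tfrac14a^2-b^2\big).
\label{eq:quadratic}
\end{align}
Shifting this piece to $b=0$ gives \eqref{eq:saddle}. On vertical legs of length $O(1/t)$, the right side of \eqref{eq:quadratic} exceeds $\re S_\sigma+t^{-1/4}/5$.

Every other piece has $\Phi=\Phi_\sigma-i(I-I_\sigma)$. Because $\sigma$ is isolated, $\re(I'-\tau_\sigma)$ has a fixed sign near $s_0$ and modulus at least $c>0$, with $c$ independent of $t$. Shift to $|v|=1/t$ with that sign. The extra term in $\re\Phi$ is non-negative on the vertical legs and at least $c/t$ on the horizontal one. The loss $t^{3/4}b^2$ in \eqref{eq:quadratic} is only $O(t^{-5/4})$. So $\re\Phi>\re S_\sigma$ on the whole contour.

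Finally, on the real axis $b=-\im E_\sigma$, so $b\,\im\lambda=O(1)$. The function $W$ is bounded, and it is smooth near $s_0$. Therefore
\begin{align}
\re f+W\ge\re S_\sigma+\tfrac12t^{3/4}a^2-C|a|-C/t .
\nonumber
\end{align}
Outside the window this exceeds $\re S_\sigma+t^{-1/4}/4$, which proves (III).

{\it The Wick angle}---We can now see when the action $4/3$ of Ref.~\cite{CU} applies. Set $\epsilon=0$. Then $F_*<F(0)=4/3$ for every finite $\beta$. At small $E$, $T_b=\ln(8/\sqrt{2E})+o(1)$, so $E_*\simeq32e^{-2\beta}$ at large $\beta$. Since $dF_*/d\beta=E_*$,
\begin{align}
F_*=\tfrac43-16\,e^{-2\beta}\,[1+o(1)] .
\end{align}
At fixed $\beta$, the limit $t\to\infty$ sends $\alpha$ to zero, and by (I) the exponent tends to $F_*$. The value $4/3$ is recovered only as $\beta=\ell\sin\alpha\to\infty$.

The threshold in (I) marks a transition, analogous to the crossover to thermal activation \cite{Affleck}. For every $\beta>0$,
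\begin{align}
-h\ln\sup_{|t|\le t_1}|K(\beta+it)|\;\longrightarrow\;\min F ,
\label{eq:threshold}
\end{align}
in the sense that the upper and lower limits as $h\to0$ both tend to $\min F$ as $t_1\to\infty$. The upper bound on $|K|$ follows from \eqref{eq:Agmon}. For the lower bound, fix $s_0\in(0,1/2)$ and apply \eqref{eq:real} at $t=\tau_\sigma(s_0)$ with $k$ large. Its right side has exponent $F(s_0)+O(1/t)$, while $\int|w|\le C\exp[O(t^{-3/4})/h]$. Since $|K|\le(2\pi h\beta)^{-1/2}$, the Gaussian tail with $|t+t'|>t_1$ is negligible for large $t_1$. Optimizing over $s_0$ gives \eqref{eq:threshold}. For $\beta\le\pi/\sqrt2$ we have $\min F=\beta/2$, the Boltzmann exponent of the barrier top.

{\it Lefschetz thimbles}---The usual thimble expansion \cite{TK} runs over solutions that are regular on the straight contour from $0$ to $z$. At leading order it takes the form
\begin{align}
K=\sum_a n_aD_a\,e^{-S_a/h}+o\big(h^{-1/2}e^{-\re S_\sigma/h}\big),
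\label{eq:PL}
\end{align}
where $S_a$ is computed on that contour, $D_a$ is the one-loop factor, and $n_a$ does not depend on $h$. Fix $\epsilon$ and an isolated label $\sigma$. Suppose that \eqref{eq:PL} holds, with finitely many holomorphic families of solutions, on a disc of times $z$ close to $Z_\sigma(E_*)$.

By (II), $K$ is at this order the sum of $D_\sigma e^{-S_{\sigma,j}/h}$ over $j=0,\dots,k-1$. A non-trivial finite combination of distinct exponentials $e^{-S/h}$ cannot be asymptotically smaller than its largest term, as one sees by averaging its normalized square modulus over $1/h$. So each $S_{\sigma,j}(z)$ is one of the $S_a(z)$. By analyticity it equals one of them identically. Differentiating in $z$ shows that this family has energy $E_\sigma$.

But only one solution of the boundary value problem has that energy. Indeed, the energy fixes the initial velocity up to a sign, and reversing the sign replaces $\mu$ by $1-\mu$. At $E=E_*$ the reversed solution, on the line $\re u=T_b$, passes through $x_R$ only at the times $Z_{(k',1-\mu,\nu')}$. These differ from $Z_\sigma$ because $\sigma$ is isolated. By continuity the reversed solution also misses $x_R$ for nearby $z$.

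At $\epsilon=0$ the unique solution is
\begin{align}
x(u)=\begin{cases}
x_3\,\sn\big(x_4(u-z/2)\big), & k\text{ odd},\\[2pt]
x_4/\sn\big(x_4(u-z/2)\big), & k\text{ even},
\end{cases}
\label{eq:sn}
\end{align}
with modulus $x_3/x_4$. To see this, note that by symmetry $u=z/2$ differs from the middle of the barrier crossing by $i(k-1)T/2$, modulo $iT$. The first function in \eqref{eq:sn} has period $iT$, and a shift by $iT/2$ turns it into the second. As $\beta\to\infty$ the two functions become $\tanh$ and $\coth$. We reach three conclusions:\\
{\it (i)} Let $\epsilon=0$ and $k$ be odd. The poles lie at $u-z/2\in T_b\mathbb Z+iT(\mathbb Z+\frac12)$. They miss the straight contour at $z=Z_\sigma(E_*)$, and hence nearby. The solution is regular, and \eqref{eq:PL} forces $|n_\sigma|=k$. These intersection numbers are unbounded.\\
{\it (ii)} Let $\epsilon=0$ and $k$ be even. The solution has a pole at the midpoint of the contour for every $z$, so \eqref{eq:PL} is false. The kernel is dominated by a path through infinity. Its action is finite when the contour detours around the pole, and it does not depend on the side chosen. This proves, in the present model and at $\alpha>0$, that singular configurations contribute, a question raised in Refs.~\cite{HMW,CU}.\\
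{\it (iii)} Let $\epsilon\ne0$ and $k\ge2$. The $k$ actions \eqref{eq:Sj} are distinct, but the solution has at most one action on the straight contour. So \eqref{eq:PL} is again false, now on an open set of tilts as well as times. At least $k-1$ of the $k$ leading terms are missing from it, and they are as large as the remaining one.

These statements concern the continuum kernel. They do not conflict with Picard-Lefschetz theory on a fixed lattice, where $h\to0$ is taken before the continuum limit.

{\it Conclusions}---We have determined the weights of the finite-time instantons of the double well, with a controlled error and in strictly real time. In the symmetric well the weight is an integer $k\simeq t/T$, which plays the role of the integral over the instanton's zero mode. A tilt turns it into $\sin(k\pi\epsilon/h)/\sin(\pi\epsilon/h)$, which peaks at the resonances $\epsilon\in h\mathbb Z$. A thimble expansion of the continuum kernel must therefore attach its integers to solutions together with classes of time contours, as proposed in Ref.~\cite{FJP}, even when the potential is a polynomial.

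Our weights are read off from the exact kernel, and we have not constructed thimbles in path space. The proofs cover small tilts, one barrier crossing, and times that stay fixed as $h\to0$. The weights of saddles with several crossings, which are needed at exponentially long times, are not determined here.

\begin{thebibliography}{99}
\bibitem{CU} A.~Cherman and M.~\"Unsal, arXiv:1408.0012.
\bibitem{TK} Y.~Tanizaki and T.~Koike, Ann. Phys. {\bf 351}, 250 (2014), arXiv:1406.2386.
\bibitem{Witten} E.~Witten, arXiv:1001.2933; arXiv:1009.6032.
\bibitem{NSY} J.~Nishimura, K.~Sakai, and A.~Yosprakob, JHEP {\bf 09}, 110 (2023), arXiv:2307.11199.
\bibitem{ST} Y.~Shoji and K.~Trailovi\'c, arXiv:2510.06334.
\bibitem{HST} M.~Honda, Y.~Shoji, and K.~Trailovi\'c, arXiv:2612.35328.
\bibitem{Feldbrugge} J.~Feldbrugge, arXiv:2611.12510.
\bibitem{DS} A.~Dersy and M.~D.~Schwartz, arXiv:2604.14279; arXiv:2606.05282.
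\bibitem{McLaughlin} D.~W.~McLaughlin, J. Math. Phys. {\bf 13}, 1099 (1972).
\bibitem{CN} R.~D.~Carlitz and D.~A.~Nicole, Ann. Phys. {\bf 164}, 411 (1985).
\bibitem{LM} J.~Le Deunff and A.~Mouchet, Phys. Rev. E {\bf 81}, 046205 (2010), arXiv:0911.4093.
\bibitem{FJP} J.~Feldbrugge, D.~L.~Jow, and U.-L.~Pen, arXiv:2309.12427; arXiv:2309.12420.
\bibitem{HMS} H.~Harada, A.~Mouchet, and A.~Shudo, arXiv:1709.10144.
\bibitem{tilted} {\it Absence of false-vacuum decay in the tilted double well: bounces, complex-time configurations, and resurgence}, arXiv:2612.17589.
\bibitem{KRT} S.~Yu.~Khlebnikov, V.~A.~Rubakov, and P.~G.~Tinyakov, Nucl. Phys. B {\bf 367}, 334 (1991).
\bibitem{Agmon} S.~Agmon, {\it Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations} (Princeton University Press, 1982).
\bibitem{Olver} F.~W.~J.~Olver, {\it Asymptotics and Special Functions} (Academic Press, 1974), Ch.~6, Theorem 11.1.
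\bibitem{Affleck} I.~Affleck, Phys. Rev. Lett. {\bf 46}, 388 (1981).
\bibitem{HMW} D.~Harlow, J.~Maltz, and E.~Witten, JHEP {\bf 12}, 071 (2011), arXiv:1108.4417.
\end{thebibliography}

\end{document}
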